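\documentclass{amsart}
\usepackage{amsmath,amssymb}
\title[Circular pleats with small holes]{Isometric duality along
concentric creases and the non-existence of circular pleats
with small holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\II}{\mathit{II}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{abstract}
The circular pleat is a paper annulus creased along equally spaced
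concentric circles. Demaine, Demaine, Hart, Price and Tachi conjectured
that it can be folded along exactly these creases. We show that this is
false whenever there are at least two creases and the central hole is
small compared with the spacing. The proof uses the isometric duality,
by which one side of a crease determines the other. For two creases, we
find a sharp threshold on the radii at which the obstruction appears.
A single crease can always be folded.
\end{abstract}
\maketitle

\section*{Introduction}

Cut a round hole in a disc of paper and crease the disc along
concentric circles. This model, the \emph{circular pleat}, goes back to
Albers' course at the Bauhaus in 1927--28 (cf.\ \cite{D}). We study
whether it exists as an isometrically embedded surface in $\R^3$.

Fix radii $0<r_0<r_1<\dots<r_n$ with $n\ge2$, and set
$$
\Omega:=\{x\in\R^2\,;\,r_0\le|x|\le r_n\},\qquad
R_j:=\{r_j\le|x|\le r_{j+1}\},\qquad \Gamma_j:=\{|x|=r_j\}.
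$$
We call $R_0,\dots,R_{n-1}$ the \emph{rings} and
$\Gamma_1,\dots,\Gamma_{n-1}$ the \emph{creases} of the \emph{pattern}
$(r_0,\dots,r_n)$. The disc $|x|<r_0$ is its \emph{hole}.

\begin{defi}\label{def:fold}
An injective continuous map $F:\Omega\to\R^3$ is a
\emph{proper folding} if
\begin{enumerate}
\item on each ring, $F$ is a $C^1$ isometric immersion, and it is $C^2$
on each closed cell of a finite cell decomposition of the ring with
$C^2$ edges, and
\item at each point of each crease, the unit normals of the two
adjacent rings are distinct.
\end{enumerate}
A \emph{folding motion} is a family $F_t$ $(|t|<t_0)$, smooth in
$(t,x)$ on each ring, such that $F_0$ is the inclusion and $F_t$ is a
proper folding for $t\ne0$.
\end{defi}

This is the model of paper used by Demaine, Demaine, Hart, Price and
Tachi \cite{D}, where we understand a crease to be folded at each of
its points. They proved that the analogous pattern of concentric
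squares has no proper folding. They conjectured that the circular pleat
has one once a hole is cut out, and their statement puts no condition
on the size of the hole.

The evidence has pointed toward the conjecture. Narrow annuli with one
crease were studied in \cite{FT,DDMS}. Dias and Santangelo \cite{DS}
derived a recursion from one crease to the next and gave numerical
support for the conjecture. Alese \cite{A} proved that a fold
propagates to any finite number of sufficiently close rescaled copies
of its crease. In particular, for each number of creases, thin enough
annuli can be folded. We prove the following:

\begin{thmI}
Consider the equally spaced pattern $r_j=\rho+j$ $(0\le j\le n)$.
\begin{enumerate}
\item There exists $\rho_*>0$ such that, if $\rho<\rho_*$ and $n\ge3$,
then the pattern has no proper folding.
\item If $n=2$, or if $n=3$ and $\rho\ge1$, then the pattern has a
folding motion.
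\end{enumerate}
\end{thmI}

So the conjecture fails for small holes, and two is the least number of
creases for which it fails. In (1), the folding is not assumed to be
symmetric or close to the flat state.

Our starting point is the \emph{isometric duality} of Honda, Naokawa,
Saji, Umehara and Yamada \cite{H1}. Along the edge of a cuspidal edge,
the quantity $\kappa\cos\theta$ is intrinsic, where $\kappa$ is the
curvature of the edge and $\theta$ is the cuspidal angle. Hence a
generic analytic metric has exactly two realizations along a given
oriented space curve, with angles $\theta$ and $-\theta$. For flat
strips the corresponding fact is classical (cf.\ \cite{FT,H2}), and the
two sides of a crease are dual to each other. The duality is used in
\cite{H1,H2} to produce new surfaces. We use it as an obstruction,
applying it at two creases in succession. The argument has three steps:
\begin{itemize}
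\item If the hole is small, the innermost ring is almost a cone of
total angle $2\pi$. Embeddedness forces its bending to concentrate at
two antipodal points of $\Gamma_1$.
\item By duality, each of these two peaks splits into two peaks on
$\Gamma_2$, at prescribed positions.
\item By duality again, neighboring peaks on $\Gamma_2$ emit rulings
which cross inside the third ring.
\end{itemize}
The first step refines the fact that an embedded convex cone has total
angle less than $2\pi$. That fact is used in \cite{D} to exclude a
vertex all of whose creases are mountains.

The constant $\rho_*$ comes from a compactness argument, and we have no
explicit value for it. In particular, we do not decide the case of many
creases around a hole of moderate size, as in the usual paper models.

In Section 1, we state our results for general radii. Section 2
describes the duality and the rulings. The innermost ring is analyzed
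in Section 3, and non-existence is proved in Section 4. In Section 5,
we construct foldings and complete the proof of Theorem I. Section 6
contains examples, and two elementary lemmas are proved in the
appendix.

\section{Results}

We set
$$
\sigma_j:=\arccos\frac{r_j}{r_{j+1}}\in\Bigl(0,\frac\pi2\Bigr).
$$
This is the polar angle swept out by a segment which is tangent to
$\Gamma_j$ at one end and has its other end on $\Gamma_{j+1}$.

\begin{thmII}
Let $\mathcal K$ be a compact subset of
$$
\{(\sigma_1,\sigma_2)\in(0,\pi/2)^2\,;\ \sigma_1>\pi/4,\ \
\sigma_1+\sigma_2>\pi/2\}.
$$
There exists $\mu_*>0$ such that no pattern with $n\ge3$,
$(\sigma_1,\sigma_2)\in\mathcal K$ and $r_0<\mu_*r_1$ has a proper
folding.
\end{thmII}

\begin{thmIII}
Let $n=3$, $\sigma_2<\sigma_1$ and $\sigma_1+\sigma_2<\pi/2$. Then the
pattern has a folding motion for every $r_0\in(0,r_1)$.
\end{thmIII}

If $\sigma_1>\pi/4$, then $\sigma_1+\sigma_2<\pi/2$ implies
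$\sigma_2<\sigma_1$. Moreover, $\sigma_1+\sigma_2<\pi/2$ is equivalent
to $\cos^2\sigma_1+\cos^2\sigma_2>1$. So the two theorems give a sharp
threshold:

\begin{corollary}\label{cor:sharp}
Fix $r_1<r_2<r_3$ with $r_2>\sqrt2\,r_1$, and set
$$
\Delta:=(r_1/r_2)^2+(r_2/r_3)^2 .
$$
If $\Delta>1$, then $(r_0,r_1,r_2,r_3)$ has a folding motion for every
$r_0$. If $\Delta<1$, then it has no proper folding for sufficiently
small $r_0$.
\end{corollary}

Any $r_0<r_1<r_2$ satisfy the hypotheses of Theorem III together with
an $r_3$ close to $r_2$. Restricting the motion, we get:

\begin{corollary}\label{cor:one}
Every pattern with one crease has a folding motion.
\end{corollary}

\section{The duality along a crease}

Let $F$ be a proper folding, and let $\II$ be its second fundamental
form. The following is proved in \cite[Section 2]{D}; for $C^2$
surfaces it goes back to Hartman and Nirenberg \cite{HN}.

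\begin{fact}\label{fact:rule}
Every interior point of a ring $R$ near which $F$ is not affine lies on
a unique segment, called a \emph{ruling}, which has its end points on
$\partial R$ and along which $dF$ is constant. Distinct rulings do not
meet in the interior of $R$. If $F$ is $C^2$ with $\II\ne0$ near one
interior point of a ruling, then the same holds at all of its interior
points.
\end{fact}

We set $e=e(\phi):=(\cos\phi,\sin\phi)$ and $e^\perp:=e'$, where
${}'=d/d\phi$. Along a boundary circle $|x|=r$ of a ring, the frame
$E_1:=dF(e)$, $E_2:=dF(e^\perp)$, $\nu:=E_1\times E_2$ satisfies
\begin{equation}\label{eq:frame}
E_1'=E_2+\tau\nu,\qquad E_2'=-E_1+k\nu,\qquad \nu'=-\tau E_1-kE_2,
\end{equation}
where $k:=r\II(e^\perp,e^\perp)$ and $\tau:=r\II(e,e^\perp)$. Where
$k\ne0$, the kernel of $\II$ is spanned by $e+ye^\perp$, with
$$
y:=-\tau/k .
$$
We call $y$ the \emph{slope} of this direction. On the crease
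$\Gamma_j$, we use the subscript $j$, and the superscripts $-$ and $+$
for the inner and outer sides. A point of a crease is \emph{ordinary}
if $F$ is $C^2$ near it on each side. All but finitely many points are
ordinary, and formulas involving $\tau$ or $y$ refer to such points.

\begin{proposition}[Duality; cf.\ \cite{FT,DS,H2}]\label{prop:dual}
On each crease there is a continuous, piecewise $C^1$, nowhere
vanishing function $\vartheta$ with values in $(-\pi/2,\pi/2)$ such
that
\begin{equation}\label{eq:dual}
k^-=\tan\vartheta,\qquad k^+=-\tan\vartheta,\qquad
\tau^+=\tau^--2\vartheta'.
\end{equation}
In particular, $\theta:=|\vartheta|$ and $u:=\sin\theta$ satisfy
\begin{equation}\label{eq:key}
y^++y^-=-2(\log u)',\qquad
|(\nu^\pm)'|=\sqrt{1+(y^\pm)^2}\,\tan\theta .
\end{equation}
\end{proposition}

\begin{proof}
The two frames share $E_2$. Hence
$$
E_1^+=\cos\omega\,E_1^-+\sin\omega\,\nu^-,\qquad
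\nu^+=-\sin\omega\,E_1^-+\cos\omega\,\nu^-
$$
for a continuous, piecewise $C^1$ angle $\omega\notin2\pi\boldsymbol Z$.
The $E_1^+$-component of $E_2'$ gives $k^-\sin\omega=\cos\omega-1$.
Thus $\omega\not\equiv\pi$, and we can write $\omega=-2\vartheta$ with
$k^-=\tan\vartheta$. The $\nu^+$-component gives $k^+=-\tan\vartheta$.
Finally, $\tau^+=(E_1^+)'\cdot\nu^+=\tau^-+\omega'$.
\end{proof}

The segment from $r_je(\phi)$ to $r_{j+1}e(\phi+\sigma)$ lies in $R_j$
if and only if $|\sigma|\le\sigma_j$ (modulo $2\pi$). Its slopes at the
inner and outer ends are
\begin{equation}\label{eq:slopes}
\frac{r_{j+1}\sin\sigma}{A_j(\sigma)}\quad\text{and}\quad
\frac{r_j\sin\sigma}{B_j(\sigma)},
\end{equation}
where $A_j:=r_{j+1}\cos\sigma-r_j$ and $B_j:=r_{j+1}-r_j\cos\sigma$.
These are increasing diffeomorphisms of $(-\sigma_j,\sigma_j)$ onto
$\R$ and onto $(-\cot\sigma_j,\cot\sigma_j)$, respectively. Let $S_j$
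be the inverse of the first one, so that $S_j(y)\to\pm\sigma_j$ as
$y\to\pm\infty$. For ordinary $\phi\in\R$, we set
$$
\Phi_j(\phi):=\phi+S_j(y_j^+(\phi)).
$$

\begin{lemma}\label{lem:rule}
On each side of an ordinary point of $\Gamma_j$, a ruling of slope
$y_j^\pm$ starts at that point and ends on $\Gamma_{j\pm1}$.
Consequently:
\begin{enumerate}
\item $|y_j^-|\le\cot\sigma_{j-1}$, and $\Phi_j$ is non-decreasing.
\item If $\Gamma_{j+1}$ is also a crease and $a<b$ are ordinary, then
the length of $\nu_j^+$ on $[a,b]$ equals the length of $\nu_{j+1}^-$
on $[\Phi_j(a),\Phi_j(b)]$.
\item Each point of $R_0$ lies on a segment joining $\Gamma_0$ to
$\Gamma_1$ along which $dF$ is constant. If $k_1^->0$, then $\II\ge0$
on $R_0$ outside finitely many such segments.
\end{enumerate}
\end{lemma}

\begin{proof}
Near an ordinary point, $\II$ has rank one, and its kernel is
continuous and transversal to the crease. The rulings through nearby
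interior points are tangent to this kernel, and they converge to the
required ruling. An outward ruling obviously ends on $\Gamma_{j+1}$.

Suppose that an inward ruling is a chord of $\Gamma_j$. It cuts off a
cap of $R_{j-1}$. The ruling from an ordinary point near the middle of
the arc of this cap stays in the cap, so it is a chord whose arc is at
most $2/3$ as long. Repeating this, we get arbitrarily short chords.
This is impossible, since $y_j^-$ is bounded by \eqref{eq:dual}.

Now (1) follows from \eqref{eq:slopes}, because rulings do not cross.
The rulings starting from either crease preserve the order of points
and the value of $\nu$. So every polygon inscribed at ordinary points
in one of the two curves of (2) is inscribed in the other. This
proves (2).

The inward rulings from the ordinary points of $\Gamma_1$, together
with their limits, cover $R_0$ except for finitely many wedges. Each
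wedge has its apex at a non-ordinary point and its base on $\Gamma_0$.
A ruling inside a wedge cannot have both ends on $\Gamma_0$, so it ends
at the apex. Thus $dF$ is locally constant wherever it differs from its
value at the apex, and hence it is constant on the wedge. Finally,
$\II$ keeps its sign along the ruling of an ordinary point by Fact
\ref{fact:rule}. This proves (3).
\end{proof}

Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis of
$\R^3\supset\R^2$. To a pair $(k,\tau)$ we associate the plane curve
\begin{equation}\label{eq:p}
p(\phi)=(p_1,p_2):=\int_0^\phi(\tau e+ke^\perp)\,d\phi,
\qquad |p'|=|\nu'|.
\end{equation}

\begin{lemma}\label{lem:expand}
Suppose that $dF$ is the inclusion at $\phi=0$ and that $p$ has length
$M$ on $[0,L]$. Then, for $\phi\in[0,L]$,
$$
\nu=\epsilon_3-p+O(M^2),\qquad
dF(\epsilon_1)\cdot\epsilon_2=-\int_0^\phi p_2\,dp_1+O(M^3).
$$
\end{lemma}

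\begin{proof}
By \eqref{eq:frame}, the vectors $X_i:=dF(\epsilon_i)$ $(i=1,2)$
satisfy $X_i'=p_i'\nu$ and $\nu'=-p_1'X_1-p_2'X_2$. Hence
$X_i=\epsilon_i+O(M)$. Integrating the equation for $\nu$, and then the
one for $X_1$, gives the assertion.
\end{proof}

\section{The innermost ring}

In this section and the next, we consider a sequence of proper foldings
$F$ of patterns with $r_1=1$ and $\mu:=r_0\to0$. We suppress the index
and pass to subsequences freely. All implied constants are independent
of the index.

In this section, $\nu,k,\tau,y$ refer to the inner side of $\Gamma_1$.
After a reflection of $\R^3$, we may assume $k>0$. Lemma \ref{lem:rule}
gives $|y|\le2\mu$. We set
$$
M:=\int_0^{2\pi}|\nu'|\,d\phi>0 .
$$

\begin{proposition}\label{prop:needle}
We have $\limsup M\le2\pi$. After a shift of $\phi$, the measures
$M^{-1}|\nu'|\,d\phi$ converge weakly to
$\frac12(\delta_0+\delta_\pi)$.
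\end{proposition}

Place the origin of $\R^3$ on $F(\Gamma_0)$, so that $|F|\le\pi\mu$ on
$\Gamma_0$. Let $\gamma(\phi):=F(e(\phi))$, which has unit speed. By
(3) of Lemma \ref{lem:rule}, we have on $R_0$
\begin{equation}\label{eq:cone}
F(x)=dF_x(x)+O(\mu)=|x|\,\gamma(\arg x)+O(\mu).
\end{equation}
In particular, $|F(x)|=|x|+O(\mu)$. We may assume that $\gamma$
converges uniformly to a $1$-Lipschitz curve
$\gamma_\infty:\R/2\pi\boldsymbol Z\to S^2$.

\begin{lemma}\label{lem:hemi}
The curve $\gamma_\infty$ is not contained in an open hemisphere.
\end{lemma}

\begin{proof}
Suppose that $\gamma_\infty\cdot P\ge3\lambda>0$ for a unit vector $P$.
In this proof, constants may depend on $\lambda$. By \eqref{eq:cone},
for small $\mu$ the function $F\cdot P$ has positive radial derivative
on $\lambda/2\le|x|\le1$. It is less than $\lambda$ on $|x|=\lambda/2$
and greater than $\lambda$ on $\Gamma_1$. So its level set
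$\{F\cdot P=\lambda\}$ in this annulus is a closed radial graph.

The image $\beta$ of this graph is a transversal plane section of the
surface. It is simple because $F$ is injective, and its curvature does
not change sign because $\II\ge0$. Hence $\beta$ is convex. Since
$|\beta|\le2$, its length is at most $4\pi$. Moreover, $\beta/|\beta|$
is a convex spherical curve in the cap
$\{X\in S^2\,;\,X\cdot P\ge\lambda/2\}$, so its length is at most
$2\pi\sqrt{1-\lambda^2/4}$.

On the other hand, write $\beta(s)=F(x(s))$ with $s$ the arc-length. By
\eqref{eq:cone}, the speed of $\beta/|\beta|$ is
$$
\frac{|\beta\times\beta_s|}{|\beta|^2}
=\frac{|\det(x,x_s)|}{|x|^2}+O(\mu).
$$
Its integral is $2\pi+O(\mu)$, a contradiction.
\end{proof}

By Lemma \ref{lem:A1}, after a shift of $\phi$, the restrictions of
$\gamma_\infty$ to $[0,\pi]$ and $[\pi,2\pi]$ are unit speed great
semicircles. Let $\alpha\in[0,\pi]$ be the angle between them.

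\begin{lemma}\label{lem:GB}
It holds that $\limsup M\le2(\pi-\alpha)$.
\end{lemma}

\begin{proof}
By \eqref{eq:cone}, the set $\{x\in R_0\,;\,|F(x)|=1/2\}$ is a closed
radial graph. Its image $\beta$ is a simple curve on the sphere of
radius $1/2$. When parametrized by $\arg x$, the curve $2\beta$
converges uniformly to $\gamma_\infty$. Let $T$ be the unit tangent of
$\beta$, and set $N:=2\beta$. Then
$$
N=dF(e)+O(\mu),\qquad T=dF(e^\perp)+O(\mu),\qquad
N\times T=\nu+O(\mu),
$$
where $e=x/|x|$. In particular, $\beta$ has length $\pi+O(\mu)$. Its
geodesic curvature $\kappa_g$ on the sphere is given by
$T_s=\kappa_g\,N\times T-2N$. The $\nu$-component of this identity
yields
$$
\kappa_g=(1+O(\mu))\,\II(T,T)+O(\mu).
$$
The segments in (3) of Lemma \ref{lem:rule} have direction $e+O(\mu)$
along $\beta$, and $\beta$ crosses each of them once. Since $\nu_s$ is
orthogonal to them and $\II\ge0$, we get $\II(T,T)=(1+O(\mu))|\nu_s|$
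and $\int|\nu_s|\,ds=M$. So the Gauss--Bonnet formula gives
$$
(1+O(\mu))M+O(\mu)=2\pi-\operatorname{Area}(D),
$$
where $D\subset S^2$ is the disc on the left of $2\beta$.

It remains to show that $\liminf\operatorname{Area}(D)\ge2\alpha$. This
is trivial if $\alpha=0$. Otherwise $\gamma_\infty$ is a Jordan curve
bounding two lunes, each of area at least $2\alpha$. Take a connected
compact subset of each open lune. Comparing winding numbers, we see
that $2\beta$ eventually separates these two sets. So $D$ contains one
of them, which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:needle}]
The bound on $M$ follows from Lemma \ref{lem:GB}.

Suppose first that $\alpha<\pi$. The tangent of $\gamma_\infty$ turns
by $\pi-\alpha$ at $\phi=0$ and at $\phi=\pi$. We have
$|\gamma''|\le1+|\nu'|$ by \eqref{eq:frame}, and total curvature is
lower semicontinuous under uniform convergence. So any weak limit of
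$|\nu'|\,d\phi$ has atoms of mass at least $\pi-\alpha$ at these two
points. By Lemma \ref{lem:GB}, it has no further mass, and the
assertion follows.

Suppose next that $\alpha=\pi$, so that $M\to0$. Let $m$ be a weak
limit of $M^{-1}|\nu'|\,d\phi$, and shift $\phi$ so that $0$ is not an
atom of $m$. Rotate $\R^3$ so that Lemma \ref{lem:expand} applies.
Since the frame is periodic, we get $p(2\pi)=O(M^2)$ and
$\int_0^{2\pi}p_2\,dp_1=O(M^3)$. Hence
$\int_0^{2\pi}\det(p,dp)=O(M^3)$. We also have
$p'=(e^\perp+O(\mu))|\nu'|$. Dividing by $M$ and $M^2$ respectively,
and passing to the limit, we obtain
$$
\int e\,dm=0,\qquad
\iint_{0\le\phi<\psi\le2\pi}\sin(\psi-\phi)\,dm(\phi)\,dm(\psi)=0 .
$$
Lemma \ref{lem:A2} now gives the assertion.
\end{proof}

\section{Propagation across two creases}

Suppose that Theorem II is false. Then there is a sequence as in
Section~3, with $n\ge3$, for which $(\sigma_1,\sigma_2)$ converges in
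$\mathcal K$. We may assume that $M\le7$. Then, for any angle
$\theta\in(0,\pi/2)$,
\begin{equation}\label{eq:8}
\tan\theta\ge M\quad\text{implies}\quad\sin\theta\ge M/8 .
\end{equation}

\begin{lemma}\label{lem:split}
There are ordinary points $a<a'<b'<b$ of $\Gamma_1$ such that
\begin{enumerate}
\item $\Phi_1(a)$ and $\Phi_1(a')$ are $\sigma_1+o(1)$, while
$\Phi_1(b')$ and $\Phi_1(b)$ are $\pi-\sigma_1+o(1)$,
\item $\nu_1^+$ has length at least $M/9$ on each of $[a,a']$ and
$[b',b]$, and
\item $\nu_1^+$ has length $o(M)$ on $[a',b']$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the subscript $1$ from $\theta,u,y^\pm,\tau^\pm$ and $\Phi$.
Since $|y^-|\le2\mu$, we have $|(\nu_1^-)'|=(1+o(1))\tan\theta$ and
$\int_0^{2\pi}|\tau^-|\,d\phi=o(M)$. By Proposition \ref{prop:needle},
if $\eta\to0$ sufficiently slowly, then
$$
\int_{-\eta}^{\eta}\tan\theta\ge\frac M3,\qquad
\int_{\pi-\eta}^{\pi+\eta}\tan\theta\ge\frac M3,\qquad
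\int_{\eta}^{\pi-\eta}\tan\theta=o(\eta M).
$$
The last estimate gives ordinary points $a'\in[\eta,2\eta]$ and
$b'\in[\pi-2\eta,\pi-\eta]$ at which $u=o(M)$. The first estimate and
\eqref{eq:8} give $a_0\in[-\eta,\eta]$ with $u(a_0)\ge M/8$.

Let $a_1\in(a_0,a')$ be the first point after $a_0$ at which $u=M/16$.
On $[a_0,a_1]$, which has length at most $3\eta$, the function $\log u$
drops by at least $\log2$. So there is an ordinary point
$a\in(a_0,a_1)$ with
$$
u(a)\ge M/16,\qquad (\log u)'(a)\le-(\log2)/(3\eta).
$$
By \eqref{eq:key}, $y^+(a)\to+\infty$, and so
$\Phi(a)=\sigma_1+o(1)$. Since $\Phi(a)\le\Phi(a')\le a'+\sigma_1$, the
same holds for $\Phi(a')$. By \eqref{eq:dual},
$$
\int_a^{a'}|(\nu_1^+)'|\ge\int_a^{a'}|\tau^+|
\ge2\bigl(\theta(a)-\theta(a')\bigr)-o(M)\ge\frac M9 .
$$
The point $b$ is found symmetrically near $\pi$. This proves (1)
and (2).

For ordinary $\phi\in[a',\pi/2]$, the monotonicity of $\Phi$ gives
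$$
S_1(y^+(\phi))=\Phi(\phi)-\phi\ge\sigma_1-\frac\pi2-o(1).
$$
The limit of $\sigma_1$ exceeds $\pi/4$, so the right-hand side exceeds
$-\sigma_1$ by a fixed amount. Thus $y^+$ is bounded below on
$[a',\pi/2]$. By \eqref{eq:key}, $ue^{-C\phi}$ is non-increasing there
for some constant $C$. So the maximum and the total variation of $u$ on
this interval are $O(u(a'))=o(M)$. The same holds on $[\pi/2,b']$ by
symmetry. Since $u=o(1)$ on $[a',b']$, these bounds also hold for
$\theta$. Now (3) follows from
$$
|(\nu_1^+)'|\le\tan\theta+|\tau^-|+2|\theta'|. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem {\rm II}]
We transfer Lemma \ref{lem:split} to $\Gamma_2$ by (2) of Lemma
\ref{lem:rule}. Since $|y_2^-|\le\cot\sigma_1$, the speed of $\nu_2^-$
is comparable to $\tan\theta_2$.

The intervals $[\Phi_1(a),\Phi_1(a')]$ and $[\Phi_1(b'),\Phi_1(b)]$
have length $o(1)$, and $\nu_2^-$ has length at least $M/9$ on each. So
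each contains a point where $\tan\theta_2\ge M$, and hence
$u_2\ge M/8$. The interval between them has length
$\pi-2\sigma_1+o(1)$, which is bounded away from zero, and $\nu_2^-$
has length $o(M)$ on it. So it contains a point where $u_2=o(M)$.

Therefore $\log u_2$ first falls and then rises by amounts tending to
infinity. Hence there are ordinary points $\phi_1<\phi_2$ in
$[\Phi_1(a),\Phi_1(b)]$ with
$$
(\log u_2)'(\phi_1)\to-\infty,\qquad (\log u_2)'(\phi_2)\to+\infty .
$$
By \eqref{eq:key}, $y_2^+(\phi_1)\to+\infty$ and
$y_2^+(\phi_2)\to-\infty$. So the inequality
$\Phi_2(\phi_1)\le\Phi_2(\phi_2)$ yields
$$
2\sigma_2\le\phi_2-\phi_1+o(1)\le\pi-2\sigma_1+o(1).
$$
This contradicts the definition of $\mathcal K$.
\end{proof}

\section{A construction of foldings}

In this section, $n=3$. A \emph{datum} on a circle is a pair $(k,\tau)$
of smooth $\pi$-periodic functions, with $k$ even and nowhere zero and
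with $\tau$ odd. Suppose that the circle bounds a ring $R_j$. We call
the datum \emph{regular for $R_j$} if the lines of slope $y=-\tau/k$
reach the other boundary circle transversally, and the resulting
correspondence between the two circles has positive derivative.

In this case the segments foliate $R_j$, since the Jacobian of their
parametrization is affine on each segment and positive at both ends.
Extend the curve $p$ of \eqref{eq:p} to the universal cover of $R_j$ so
that it is constant on each segment. Since $p'$ is orthogonal to the
segment, the $1$-form $p_1dx_1+p_2dx_2$ is closed. So $H:=dp$ is a
Hessian with $\det H=0$. For every $t\in\R$, the tensor $tH$ therefore
satisfies the Gauss and Codazzi equations. It is the second fundamental
form of an isometric immersion of the cover, which is unique up to a
rigid motion.

On the other boundary circle, $H$ defines a new datum, which we call
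the \emph{transport}. Comparing the $e^\perp$-components of $dp$ at the
two ends of a segment, we get (cf.\ \eqref{eq:slopes})
\begin{equation}\label{eq:transport}
\frac{k_{\rm in}\,d\phi_{\rm in}}{A_j(\sigma)}
=\frac{k_{\rm out}\,d\phi_{\rm out}}{B_j(\sigma)},\qquad
\sigma=\phi_{\rm out}-\phi_{\rm in}.
\end{equation}
The \emph{$t$-dual} of $(k,\tau)$ is the datum
$$
\Bigl(-k,\ \tau-\frac{2k'}{1+t^2k^2}\Bigr).
$$
After multiplication by $t$, this is the rule \eqref{eq:dual}. The
slopes of a datum and of its $0$-dual add up to $-2k'/k$.

\begin{defi}
A datum on $\Gamma_1$ is \emph{$t$-admissible} if it is regular for
$R_0$, its $t$-dual is regular for $R_1$, and the $t$-dual of the
transport of the latter to $\Gamma_2$ is regular for $R_2$. We set
$$
\mathcal A(k,\tau):=\int_0^{\pi/2}p_2\,dp_1 .
$$
\end{defi}

Admissibility is an open condition on $t$ and on the datum in the
$C^\infty$ topology.

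\begin{proposition}\label{prop:close}
If there is a $0$-admissible datum with $\mathcal A(k,\tau)=0$, then
the pattern has a folding motion.
\end{proposition}

\begin{proof}
For small $t$ and $h$, the datum $(k+h,\tau)$ is $t$-admissible. It
gives isometric immersions of the covers of the three rings. By the
computation in Proposition \ref{prop:dual}, a frame on the inner side
of a crease, rotated about $E_2$ by $-2\vartheta$, solves
\eqref{eq:frame} for the dual datum. So the three immersions can be
glued to a map $F_{t,h}$ on the universal cover of $\Omega$. It depends
smoothly on $(t,h)$, and it satisfies (2) of Definition \ref{def:fold}
for $t\ne0$. We normalize it so that its value and its inner
differential at $r_1e(0)$ are those of the inclusion.

The data are symmetric under $\phi\mapsto-\phi$ and
$\phi\mapsto\pi-\phi$. By uniqueness, $F_{t,h}$ takes these symmetries
to the reflections in the normal planes of the first crease at $\phi=0$
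and $\phi=\pi/2$. If the two planes are orthogonal, then the product of
the reflections is a half-turn, and $F_{t,h}$ descends to $\Omega$.

The normals of these planes are $\epsilon_2$ and
$dF(\epsilon_1)|_{\phi=\pi/2}$. By Lemma \ref{lem:expand}, their inner
product is $-t^2G(t,h)$, where $G$ is smooth and
$G(0,h)=\mathcal A(k+h,\tau)$. Replacing $k$ by $k+h$ adds $h(e-e(0))$
to $p$. So an integration by parts gives
$$
G_h(0,0)=-\int_0^{\pi/2}k\,d\phi\ne0 .
$$
The implicit function theorem yields $h(t)$ with $h(0)=0$ and
$G(t,h(t))=0$. We set $F_t:=F_{t,h(t)}$.

As $t\to0$, the map $F_t$ tends to the inclusion in $C^1$ on each ring.
Any two points of $\Omega$ are joined in $\Omega$ by a path of length
at most $\pi/2$ times their distance. So $F_t$ is injective for
small $t$.
\end{proof}

\begin{proposition}\label{prop:shoot}
If $\sigma_2<\sigma_1$ and $\sigma_1+\sigma_2<\pi/2$, then there is a
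$0$-admissible datum with $\mathcal A=0$.
\end{proposition}

\begin{proof}
We prescribe the slopes in $R_0$ and $R_2$, and solve an ordinary
differential equation for those in $R_1$. Choose $\eta>0$ with
$$
\sigma_2+3\eta<\sigma_1,\qquad \sigma_1+\sigma_2+3\eta<\pi/2,
$$
and set $x_0:=\sigma_2+\eta$ and $x_1:=\pi/2-\sigma_2-\eta$. There are
three parameters: $s\in[0,1]$, $\xi\in[\sigma_1-\eta,\sigma_1+\eta]$
and a large number $N$. The constants $c,C>0$ below are independent of
them.

\smallskip
\emph{Step 1: The prescribed slopes.}
Take a smooth odd $\pi$-periodic function $Z$ with $Z'(0)=-2$, such
that $\max|Z|$ and $\max Z'$ are small. The second function in
\eqref{eq:slopes} is increasing, so the slope $y_1^-=sZ$ is regular for
$R_0$ for every $s\in[0,1]$. Fix $\ell\in(0,\eta]$ such that
\begin{equation}\label{eq:psi}
-\pi/4<\phi+\arctan Z(\phi)<0\qquad(0<\phi\le\ell).
\end{equation}

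We denote the angle on $\Gamma_2$ by $x$. Take a smooth odd
$\pi$-periodic function $Y(x)$, depending continuously on $\xi$, such
that
\begin{itemize}
\item $Y\le0$ on $[0,x_0]$, and $Y=-N$ on $[x_0,\xi-1/N]$,
\item $Y$ is non-decreasing on $[\xi-1/N,\xi]$,
\item $Y=N$ on $[\xi,x_1]$, and $Y\ge0$ on $[x_1,\pi/2]$,
\item the derivative of $S_2(Y(x))$ is greater than $-1$.
\end{itemize}
This is possible because $S_2(N)<\sigma_2$, while $[0,x_0]$ and
$[x_1,\pi/2]$ have length $\sigma_2+\eta$. The last condition says that
the slope $y_2^+=Y$ is regular for $R_2$.

\smallskip
\emph{Step 2: The equations.}
Let the segment of $R_1$ ending at the angle $x$ start at
$\phi=x-\sigma$. Let $k_1,k_2>0$ be the values of $|k|$ at its inner
and outer ends. Write $A=A_1(\sigma)$, $B=B_1(\sigma)$ and $q=k_1/k_2$,
and let a dot denote $d/dx$. By \eqref{eq:slopes}, \eqref{eq:transport}
and the rule for $0$-duals, the equations to be solved are
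\begin{equation}\label{eq:ode}
\begin{gathered}
\dot\sigma=1-\frac{A}{Bq},\qquad
\dot k_1=-\frac{r_2\sin\sigma+sZ(\phi)A}{2B}\,k_2,\\
\dot k_2=-\frac12\Bigl(Y+\frac{r_1\sin\sigma}{B}\Bigr)k_2,
\end{gathered}
\end{equation}
in the domain $|\sigma|<\sigma_1$, $k_1,k_2>0$. In this domain
$\dot\phi>0$, that is, $\dot\sigma<1$, and
\begin{equation}\label{eq:k1}
\frac{d\log k_1}{d\phi}
=-\frac12\Bigl(\frac{r_2\sin\sigma}{A}+sZ\Bigr).
\end{equation}
A solution on $[0,\pi/2]$ with $\sigma(0)=\sigma(\pi/2)=0$ extends by
reflection to a smooth periodic solution. It then gives the
$0$-admissible datum $(k_1,-sZk_1)$.

We solve \eqref{eq:ode} backward from $x=\pi/2$, with $\sigma=0$ and
$k_1=k_2=1$ there. As long as
\begin{equation}\label{eq:low}
\sigma\ge-\sigma_1+\eta,
\end{equation}
the right-hand side of \eqref{eq:k1} is bounded above, so that
\begin{equation}\label{eq:mono}
k_1(x')\le Ck_1(x)\qquad(x\le x').
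\end{equation}
For fixed $N$, the functions $k_1$ and $k_2$ are then bounded above and
away from zero. Hence $\dot\sigma>0$ near $\sigma=\sigma_1$, and the
backward solution stays away from that value. So the solution continues
as long as \eqref{eq:low} holds.

\smallskip
\emph{Step 3: Estimates.}
On $[x_1-\eta/2,\pi/2]$, the inequality $\dot\sigma<1$ gives
$\sigma>-\sigma_1+3\eta/2$. By \eqref{eq:ode}, we have
$\dot q\ge(Y/2-C)q-C$. Integrating this backward, we get $q\le C$ on
$[x_1,\pi/2]$, and then $q\le C/N$ on $[\xi,x_1-\eta/2]$ as long as the
solution exists.

Set $z:=\sigma_1-\sigma$. We have $A\le Cz$, and $A\ge cz$ under
\eqref{eq:low}. So $\dot z\ge cNz-1$ on $[\xi,x_1-\eta/2]$. Integrating
backward, we see that \eqref{eq:low} persists on this interval, and
that
\begin{equation}\label{eq:z}
0<z\le C/N\qquad\text{on }[\xi,x_1-\eta].
\end{equation}
On $[0,\xi]$, the inequality $\dot\sigma<1$ gives $z\le C/N+\xi-x$.
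Thus $\sigma\ge-\eta-C/N$ there. So the solution exists and satisfies
\eqref{eq:low} on all of $[0,\pi/2]$.

By the choice of $Y$, we have $k_2(x)\le Ck_2(\xi)e^{-N(\xi-x)/2}$ on
$[x_0,\xi]$, and $k_2\le Ck_2(x_0)$ on $[0,x_0]$. Since
$\xi-x_0\ge\eta$, it follows that
$$
\int_0^\xi k_2A\,dx\le Ck_2(\xi)/N^2 .
$$
On $[\xi,\xi+1/N]$, \eqref{eq:z} and \eqref{eq:ode} give
$-\dot k_1\ge ck_2(\xi)$. As $k_1$ is positive, this implies
$k_1(\xi)\ge ck_2(\xi)/N$. With \eqref{eq:mono}, we obtain
\begin{equation}\label{eq:freeze}
0<\phi(\xi)-\phi(0)=\int_0^\xi\frac{k_2A}{k_1B}\,dx\le\frac CN .
\end{equation}
By \eqref{eq:z}, we conclude that $\phi(0)=\xi-\sigma_1+O(1/N)$.

For large $N$, the continuous function $(\xi,s)\mapsto\phi(0)$ thus has
opposite signs on the sides $\xi=\sigma_1\pm\eta$ of the parameter
rectangle. So its zero set contains a connected set $\Lambda$ meeting
both $s=0$ and $s=1$. Each point of $\Lambda$ gives a $0$-admissible
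datum, and $\mathcal A$ is continuous on $\Lambda$.

\smallskip
\emph{Step 4: The sign of $\mathcal A$.}
We now regard $k_1$ as a function of $\phi\in[0,\pi/2]$. With
$\psi:=\phi+\arctan(sZ)$, we have $p'=|p'|(-\sin\psi,\cos\psi)$, and
$|p'|$ is comparable to $k_1$. Thus
$$
-\mathcal A=\int_0^{\pi/2}p_2\,|p'|\sin\psi\,d\phi .
$$
If $s=0$, then $\psi=\phi$ and this integral is positive.

Let $s=1$. By \eqref{eq:freeze}, the interval $\ell/2\le\phi\le\ell$
corresponds to a part of $\xi\le x\le x_1-\eta$. So \eqref{eq:z} and
\eqref{eq:k1} give
$$
k_1(\ell)\le Ce^{-cN}k_1(\ell/2).
$$
Set $I:=\int_0^{\ell/4}k_1\,d\phi$. By \eqref{eq:mono}, $|p_2|\le CI$
on $[0,\pi/2]$. By \eqref{eq:psi}, the integrand is non-positive on
$[0,\ell]$, and $p_2\ge cI$ and $\sin\psi\le-c$ on $[\ell/4,\ell/2]$.
Using \eqref{eq:mono} once more, we get
$$
-\mathcal A\le-cI\,k_1(\ell/2)+CI\,k_1(\ell)<0
$$
for large $N$. Hence $\mathcal A$ vanishes at some point of $\Lambda$.
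\end{proof}

\begin{proof}[Proof of Theorem {\rm III}]
Combine Propositions \ref{prop:close} and \ref{prop:shoot}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm I}]
As $\rho\to0$, we have $r_0/r_1\to0$ and
$(\cos\sigma_1,\cos\sigma_2)\to(1/2,2/3)$. Since $\pi/3>\pi/4$ and
$1/4+4/9<1$, Theorem II gives (1).

The case $n=2$ of (2) is Corollary \ref{cor:one}. If $n=3$ and
$\rho\ge1$, then $\sigma_2<\sigma_1$ and
$\cos^2\sigma_1+\cos^2\sigma_2\ge4/9+9/16>1$. So Theorem III applies.
\end{proof}

\section{Examples}

\begin{example}
Put creases at the radii $1$ and $2$, and let the outer radius be
$r_3$. By Corollary \ref{cor:sharp}, the sheet folds for every hole if
$r_3<4/\sqrt3=2.309\ldots$. If $r_3>4/\sqrt3$, it does not fold once
the hole is small. So a sheet which cannot be folded may become
foldable when its outer edge is trimmed, although the creases and the
hole are unchanged.
\end{example}

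\begin{example}
Injectivity cannot be dropped from Theorems I and II. For any pattern,
let $w(r)$ be a continuous function with $w'=(-1)^j$ on
$(r_j,r_{j+1})$. The map
$$
F(re(\phi)):=\Bigl(\frac r2\cos2\phi,\ \frac r2\sin2\phi,\
\frac{\sqrt3}2\,w(r)\Bigr)
$$
satisfies (1) and (2) of Definition \ref{def:fold}, but it covers its
image twice. So the local conditions along the creases, even together
with the requirement that the surface close up, give no obstruction.
\end{example}

\appendix
\section{Two lemmas on closed curves}

The first lemma is the equality case of the hemisphere argument for
Fenchel's theorem (cf.\ \cite{Ho}).

\begin{lemma}\label{lem:A1}
Let $\gamma:\R/2\pi\boldsymbol Z\to S^2$ be a $1$-Lipschitz curve which
is not contained in an open hemisphere. Then, for some $a$, its
restrictions to $[a,a+\pi]$ and $[a+\pi,a+2\pi]$ are unit speed great
semicircles.
\end{lemma}

\begin{proof}
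Set $P_a:=\gamma(a)+\gamma(a+\pi)$. For $|s|\le\pi$, we have
$$
\gamma(a+s)\cdot P_a\ge\cos s+\cos(\pi-|s|)=0 .
$$
By assumption, the origin is a convex combination of points of
$\gamma$. Let $\gamma(a)$ be one which occurs with positive weight.
Taking the inner product with $P_a$, we get $\gamma(a)\cdot P_a=0$,
that is, $\gamma(a+\pi)=-\gamma(a)$. So both halves of $\gamma$ are
minimizing geodesics of length $\pi$.
\end{proof}

The second lemma expresses the fact that a convex plane figure of zero
area is a segment.

\begin{lemma}\label{lem:A2}
Let $m$ be a probability measure on $[0,2\pi]$ without atoms at the end
points, such that
$$
\int e\,dm=0,\qquad
\iint_{\phi<\psi}\sin(\psi-\phi)\,dm(\phi)\,dm(\psi)=0 .
$$
Then $m=\frac12(\delta_a+\delta_{a+\pi})$ for some $a$.
\end{lemma}

\begin{proof}
By the first condition, we can define a continuous function by
$$
g(\psi):=\int_{[0,\psi]}\sin(\psi-\phi)\,dm(\phi)
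=\int_{[\psi,2\pi]}\sin(\phi-\psi)\,dm(\phi).
$$
The first expression shows that $g\ge0$ on $[0,\pi]$, and the second
that $g\ge0$ on $[\pi,2\pi]$. Since $\int g\,dm=0$, the function $g$
vanishes on the support of $m$.

If the support contained two points $\phi_1<\phi_2$ of $[0,\pi]$, we
would have $g(\phi_2)>0$. Likewise it contains at most one point of
$[\pi,2\pi]$. So it has at most two points, and the first condition
gives the assertion.
\end{proof}

\end{document}
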